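\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short computation of the ADE spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L37 (05C50)}
\keywords{Principal graph, ADE graph, Spectral measure, Star-shaped tree}

\begin{abstract}
We give a short proof of the formulae of Banica and Bisch for the spectral measures, on the unit circle, of the ordinary and extended ADE graphs. For a tree with three tails, Cramer's rule expresses the generating series of the spectral measure through those of three elementary measures. For the extended graphs of type $E$ two of these measures coincide and cancel, so the third one is the answer. The series of $E_6$, $E_7$, $E_8$ then come out of the same identity, already in product form.
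\end{abstract}
\maketitle

\section*{Introduction}

A subfactor of index at most $4$ has a principal graph of type ADE, ordinary, extended or infinite, and the loops at the root of this graph count the dimensions of the higher relative commutants (see \cite{ghj}). Motivated by the $\Theta$ series of Jones \cite{jo}, Banica and Bisch \cite{bb} encoded these numbers in a probability measure $\varepsilon$ on the unit circle. Their main result is the computation of $\varepsilon$. In types A and D it reads
$$\begin{array}{lclclcl}
A_{n-1}&\to&\alpha\,d_n&\qquad&A_\infty&\to&\alpha\,d\\[2pt]
D_{n+1}&\to&\alpha\,d_n'\\[2pt]
A_{2n}^{(1)}&\to&d_n&&A_{-\infty,\infty}&\to&d\\[2pt]
D_{n+2}^{(1)}&\to&(d_1'+d_n)/2&&D_\infty&\to&(d_1'+d)/2
\end{array}$$
where $d$, $d_n$, $d_n'$ are the uniform probability measures on the circle, on the solutions of $u^{2n}=1$ and on the solutions of $u^{2n}=-1$, and $\alpha(u)=2\operatorname{Im}(u)^2$. In type E it reads
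\begin{eqnarray*}
E_6^{(1)}&\to&\alpha\,d_3+(d_2-d_3)/2\\
E_7^{(1)}&\to&\alpha\,d_4+(d_3-d_4)/2\\
E_8^{(1)}&\to&\alpha\,d_6+(d_5-d_6)/2\\
E_6&\to&\alpha\,d_{12}+(d_{12}-d_6-d_4+d_3)/2.
\end{eqnarray*}
They also give product formulae for a moment generating series $T$ of all six graphs of type E, and show that the measures of $E_7$, $E_8$ lie outside the linear span of the $d_n$ and $\alpha\,d_n$. We reprove all these statements.

The proof in \cite{bb} applies two recursion lemmas to ten sets of initial matrices, factorises the resulting polynomials, decomposes the quotients into elementary series, and ends with two linear systems. Evans and Pugh \cite{ep} work instead from explicit eigenvectors and from the finite subgroups of $SU(2)$. One can also divide two characteristic polynomials, computed graph by graph or read from the tables of exponents (see \cite{eb}, \cite{su}, \cite{be} for the extended graphs). The measure must then still be extracted from the quotient.

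Our observation is that these polynomials need not be expanded, because they are themselves $T$ series of measures, up to simple factors. Put
$$\nu_{a,b,c}=(d_a+d_b+d_c-d_1)/2.$$
For the tree with three tails of $a-1$, $b-1$, $c-1$ vertices, rooted at the end of the last one, Cramer's rule becomes
$$T(\varepsilon)=\frac{T(\alpha\,d_c)}{T(\nu_{a,b,c})}\;T(\nu_{a,b,c-1}).$$
For the extended graphs of type E we have $\nu_{a,b,c}=\alpha\,d_c$, by inspection of the moments. The fraction disappears, and $\varepsilon=\nu_{a,b,c-1}=\alpha\,d_c+(d_{c-1}-d_c)/2$. These three measures are in turn the ones occurring in the denominator for $E_6$, $E_7$, $E_8$. Thus the proof uses no eigenvalues, eigenvectors or groups, and no characteristic polynomial of type E has to be expanded or factorised.

Several ingredients are known. Cramer's rule is used for such series in \cite{eb}, \cite{su}, \cite{bb}, \cite{be}. Formula (\ref{star}) below has a counterpart in singularity theory, with a Riemann-Roch series in place of $T(\nu_{a,b,c})$; see Ebeling and Ploog \cite{epl}, who build on work of Lenzing. The closest paper is Banica's \cite{ba}. It contains the three identities $\nu_{a,b,c}=\alpha\,d_c$, the formula $\varepsilon=\nu_{a,b,c-1}$, a variant of our Proposition 1.2, and closed formulae for the measures of $E_7$, $E_8$. There the $T$ series are taken from \cite{bb}, and the three identities serve to rewrite the answer. What we add is the cancellation above, through which these identities replace the computation. Everything that we use from these papers is proved again below.

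Section 1 introduces the $T$ series. Section 2 deals with the extended graphs of type A and D. In section 3 we prove the key identity and treat the remaining graphs of type A and D. Type E is the subject of sections 4 and 5.

\section{Spectral measures and their $T$ series}

Throughout, $X$ is a bipartite graph with a root $1$, whose adjacency matrix $\Delta$ has norm at most $2$, as is the case for the ADE graphs. The unit circle is denoted by $\mathbb T$.

\begin{definition}
The spectral measure of $X$ is the probability measure $\varepsilon$ on $\mathbb T$ which is invariant under $u\to u^{-1}$ and satisfies
$$\int_{\mathbb T}(u+u^{-1})^l\,d\varepsilon(u)=(\Delta^l)_{11},\qquad l\geq0.$$
\end{definition}

It exists by the spectral theorem, and it is unique because each $u^k+u^{-k}$ is a polynomial in $u+u^{-1}$. The right side counts the loops of length $l$ at the root. It vanishes for odd $l$, so $\varepsilon$ is invariant under $u\to-u$ too. We call a real measure $\nu$ on $\mathbb T$ \emph{symmetric} if it has both invariance properties. Such a measure is determined by its even moments
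$$m_k=m_{-k}=\int_{\mathbb T}u^{2k}\,d\nu(u).$$

\begin{definition}
For a symmetric measure $\nu$ and $0<q<1$ we set
$$T(\nu)=\frac{1}{1-q}\sum_{k\in\mathbb Z}m_kq^{|k|}=\sum_{k\geq0}(m_{-k}+\dots+m_k)\,q^k.$$
\end{definition}

The map $T$ is linear and injective. On spectral measures it is the $T$ series of \cite{bb}, related to the Jones series by $\Theta=q+(1-q)T$.

For a finite graph we write $\chi(X)=\det(1+q-q^{1/2}\Delta)$, with $\chi(\emptyset)=1$. This number is positive, because $1+q>2q^{1/2}$.

\begin{proposition}
If $X$ is finite, then $T(\varepsilon)=\chi(X\setminus\{1\})/\chi(X)$.
\end{proposition}

\begin{proof}
Integrate the Poisson kernel
$$\sum_{j\in\mathbb Z}q^{|j|/2}u^j=\frac{1-q}{1+q-q^{1/2}(u+u^{-1})}$$
against $\varepsilon$. The odd terms vanish, so $T(\varepsilon)$ is the $(1,1)$ entry of the inverse of $1+q-q^{1/2}\Delta$. Now apply Cramer's rule.
\end{proof}

We also need the series of the elementary measures. Consider the densities $\alpha_j(u)=\re(u^{2j}-u^{2j+2})$, and note that $\alpha_0=\alpha$.

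\begin{proposition}
For $0\leq j<n$ we have
$$T(d_n)=\frac{1}{1-q}\left(\frac{2}{1-q^n}-1\right),$$
$$T(\alpha_j\,d_n)=\frac{q^j-q^{n-1-j}}{1-q^n},\qquad
T(\alpha_j\,d_n')=\frac{q^j+q^{n-1-j}}{1+q^n}.$$
\end{proposition}

\begin{proof}
The nonzero $m_k$ are $m_{sn}=1$ for $d_n$, and $m_{sn}=(-1)^s$ for $d_n'$, with $s\in\mathbb Z$. This gives the first formula. Next, with $z=u^2$, the sum $z^{-k}+\dots+z^k$ is real, so
$$\alpha_j(u)\,(z^{-k}+\dots+z^k)=\re(z^{j-k}-z^{j+k+1}).$$
Hence the coefficient of $q^k$ in $T(\alpha_j\nu)$ is $m_{k-j}(\nu)-m_{k+j+1}(\nu)$. For $\nu=d_n$ or $d_n'$ the first term contributes at $k=j+sn$ and the second at $k=n-1-j+sn$, with $s\geq0$. Summing the geometric series gives the other two formulae.
\end{proof}

\section{Polygons and double forks}

The graph $A_{2n}^{(1)}$, $n\geq1$, is the $2n$-gon. The graph $D_{n+2}^{(1)}$, $n\geq2$, is obtained from the path with vertices $p_0,\dots,p_n$ by doubling each endpoint into a pair of leaves. Its root is one of the two copies of $p_0$.

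\begin{theorem}
The graphs $A_{2n}^{(1)}$ and $D_{n+2}^{(1)}$ have spectral measures $d_n$ and $(d_1'+d_n)/2$ respectively.
\end{theorem}

\begin{proof}
For the polygon we argue as in \cite{bb}. We have $\Delta=U+U^{-1}$, where $U$ is the rotation by one step, and $(U^k)_{11}=\int u^k\,d_nu$ for all $k\in\mathbb Z$.

Both graphs fold onto the path $p_0,\dots,p_n$: the polygon by taking the distance to the root, and $D_{n+2}^{(1)}$ by merging each pair of leaves. Take a loop of positive length at $p_0$. It leaves the set $\{p_0,p_n\}$ as many times as it enters it, say $r$ times. We count its lifts to loops at the root. On the polygon there are two choices at each departure from this set, and the other steps are forced, which gives $2^r$ lifts. On $D_{n+2}^{(1)}$ there are two choices at each arrival except the last, and the other steps are forced, which gives $2^{r-1}$ lifts.

So in each positive length $D_{n+2}^{(1)}$ has half as many loops as the polygon. Since $u+u^{-1}=0$ on the support of $d_1'$, the probability measure $(d_1'+d_n)/2$ satisfies Definition 1.1.
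\end{proof}

\section{Graphs with three tails}

For $a,b,c\geq1$ let $Y(a,b,c)$ be the tree formed by a central vertex and three tails having $a-1$, $b-1$ and $c-1$ further vertices. The root is the end of the third tail, or the centre if $c=1$. With the roots chosen as in \cite{bb}, we have
$$A_{n-1}=Y(1,1,n-1),\qquad D_{n+1}=Y(2,2,n-1)\qquad(n\geq2),$$
$$E_6=Y(2,3,3),\qquad E_7=Y(2,3,4),\qquad E_8=Y(2,3,5),$$
$$E_6^{(1)}=Y(3,3,3),\qquad E_7^{(1)}=Y(2,4,4),\qquad E_8^{(1)}=Y(2,3,6).$$
We write $[n]=(1-q^n)/(1-q)$ and $\nu_{a,b,c}=(d_a+d_b+d_c-d_1)/2$.

\begin{lemma}
We have $\chi(A_{n-1})=[n]$, and for each of the trees above
\begin{equation}\label{star}
\chi(Y(a,b,c))=(1-q)^2\,[a][b][c]\;T(\nu_{a,b,c}).
\end{equation}
If $c\geq2$, the spectral measure of $Y(a,b,c)$ satisfies
\begin{equation}\label{key}
T(\varepsilon)=\frac{T(\alpha\,d_c)}{T(\nu_{a,b,c})}\;T(\nu_{a,b,c-1}).
\end{equation}
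\end{lemma}

\begin{proof}
If $X$ has no cycles, the permutations contributing to the determinant $\chi(X)$ are the products of disjoint transpositions along edges. Sorting them by the image of a vertex $v$ gives the classical expansion
$$\chi(X)=(1+q)\,\chi(X\setminus\{v\})-q\sum_{w\sim v}\chi(X\setminus\{v,w\}).$$
At the end of a path this is the recursion $[n+1]=(1+q)[n]-q[n-1]$, so $\chi(A_{n-1})=[n]$ by induction. At the centre of $Y(a,b,c)$, using $q[n-1]=[n]-1$, it gives
$$\frac{\chi(Y(a,b,c))}{[a][b][c]}=1+q-\sum_{n=a,b,c}\frac{q[n-1]}{[n]}=\frac1{[a]}+\frac1{[b]}+\frac1{[c]}+q-2.$$
By Proposition 1.2 we have $(1-q)^2\,T(d_n)=2/[n]+q-1$. So the right side is $(1-q)^2\,T(\nu_{a,b,c})$, which proves (\ref{star}).

Deleting the root replaces $c$ by $c-1$, and $[c-1]/[c]=T(\alpha\,d_c)$. Thus (\ref{key}) follows from (\ref{star}) and Proposition 1.1.
\end{proof}

\begin{theorem}
For $n\geq2$ the graphs $A_{n-1}$ and $D_{n+1}$ have spectral measures $\alpha\,d_n$ and $\alpha\,d_n'$ respectively.
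\end{theorem}

\begin{proof}
For $A_{n-1}$ we have $T(\varepsilon)=[n-1]/[n]=T(\alpha\,d_n)$. For type D, Proposition 1.2 gives
\begin{equation}\label{dih}
T(\nu_{2,2,c})=\frac1{1-q}\left(\frac1{1-q^c}-\frac q{1+q}\right)=\frac{1+q^{c+1}}{(1-q^2)(1-q^c)},
\end{equation}
so $\chi(D_{n+1})=(1+q)(1+q^n)$ by (\ref{star}). This remains true for $n=1$ if $D_2$ denotes two isolated vertices. Deleting the root of $D_{n+1}$ leaves $D_n$, and therefore $T(\varepsilon)=(1+q^{n-1})/(1+q^n)=T(\alpha\,d_n')$.
\end{proof}

The infinite graphs are the half-line $A_\infty$ rooted at its end, the line $A_{-\infty,\infty}$, and the half-line with doubled endpoint $D_\infty$, rooted at a leaf.

\begin{theorem}
The graphs $A_\infty$, $A_{-\infty,\infty}$, $D_\infty$ have spectral measures $\alpha\,d$, $d$, $(d_1'+d)/2$ respectively.
\end{theorem}

\begin{proof}
Fix $l$. For large $n$ these graphs have the same loops of length $l$ at the root as $A_{n-1}$, $A_{2n}^{(1)}$, $D_{n+2}^{(1)}$. Also, $d_n$ and $d$ agree on any given Laurent polynomial for large $n$. So Theorems 2.1 and 3.1 give the result.
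\end{proof}

\section{Graphs of type E}

We begin with the extended graphs, where (\ref{key}) simplifies thanks to the following identities from \cite[Proposition 5.4]{ba}.

\begin{lemma}
For $(a,b,c)=(3,3,3)$, $(2,4,4)$, $(2,3,6)$ we have $\nu_{a,b,c}=\alpha\,d_c$.
\end{lemma}

\begin{proof}
The number $2m_k(\nu_{a,b,c})$ is one less than the number of entries of $(a,b,c)$ which divide $k$. It has period $c$, and its values at $k=0,\dots,c-1$ are
$$(2,-1,-1),\qquad(2,-1,0,-1),\qquad(2,-1,0,0,0,-1).$$
So it is $2$ for $k\equiv0$, $-1$ for $k\equiv\pm1$ modulo $c$, and $0$ otherwise. Since $2\alpha=2-u^2-u^{-2}$, the same is true of $2m_k(\alpha\,d_c)$.
\end{proof}

\begin{theorem}
For $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$ we have, with $l=2,3,5$ respectively,
$$\varepsilon=\alpha\,d_{l+1}+\frac{d_l-d_{l+1}}2,\qquad
T(\varepsilon)=\frac{1+q^{3l}}{(1-q^{l+1})(1-q^{2l})}.$$
These three measures are equal to $\nu_{2,3,3}$, $\nu_{2,3,4}$, $\nu_{2,3,5}$.
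\end{theorem}

\begin{proof}
Here $(a,b,c)$ is as in Lemma 4.1, and $c=l+1$. The fraction in (\ref{key}) equals $1$, so
$$\varepsilon=\nu_{a,b,c-1}=\nu_{a,b,c}+\frac{d_{c-1}-d_c}2=\alpha\,d_c+\frac{d_{c-1}-d_c}2.$$
Up to order, the triples $(a,b,c-1)$ are $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. Finally, Proposition 1.2 gives
$$T(\varepsilon)=\frac{1-q^l}{1-q^{l+1}}+\frac1{1-q}\left(\frac1{1-q^l}-\frac1{1-q^{l+1}}\right)=\frac{1-q^l+q^{2l}}{(1-q^l)(1-q^{l+1})},$$
and we multiply the numerator and the denominator by $1+q^l$.
\end{proof}

This provides the input of (\ref{key}) for the three remaining graphs.

\begin{theorem}
The spectral measures $\varepsilon_6$, $\varepsilon_7$, $\varepsilon_8$ of $E_6$, $E_7$, $E_8$ satisfy
\begin{align*}
T(\varepsilon_6)&=\frac{1-q^8}{(1-q^3)(1+q^6)},&\varepsilon_6&=(\alpha+\alpha_3)\,d_{12},\\
T(\varepsilon_7)&=\frac{1-q^{12}}{(1-q^4)(1+q^9)},&\varepsilon_7&=(\alpha+\alpha_4/2)\,d_9',\\
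T(\varepsilon_8)&=\frac{(1+q^5)(1+q^9)}{1+q^{15}},&\varepsilon_8&=(\alpha+\alpha_5)\,d_{15}'.
\end{align*}
Moreover, $\varepsilon_6=\alpha\,d_{12}+(d_{12}-d_6-d_4+d_3)/2$.
\end{theorem}

\begin{proof}
Put $\tau_c=T(\nu_{2,3,c})$. By (\ref{dih}) and Theorem 4.1,
\begin{align*}
\tau_2&=\frac{1+q^4}{(1-q^2)(1-q^3)},&\tau_3&=\frac{1+q^6}{(1-q^3)(1-q^4)},\\
\tau_4&=\frac{1+q^9}{(1-q^4)(1-q^6)},&\tau_5&=\frac{1+q^{15}}{(1-q^6)(1-q^{10})}.
\end{align*}
For $c=3,4,5$ formula (\ref{key}) reads
$$T(\varepsilon_{c+3})=\frac{1-q^{c-1}}{1-q^c}\cdot\frac{\tau_{c-1}}{\tau_c},$$
and cancelling common factors gives the three series in the statement. They can also be written
$$\frac{(1-q^{11})+(q^3-q^8)}{1-q^{12}},\qquad
\frac{(1+q^8)+q^4}{1+q^9},\qquad
\frac{(1+q^{14})+(q^5+q^9)}{1+q^{15}},$$
and the measures are read off from Proposition 1.2.

For the last assertion, $m_k(2\alpha_3\,d_{12})$ is $1$ for $k\equiv\pm3$, $-1$ for $k\equiv\pm4$ modulo $12$, and $0$ otherwise. These are the moments of $(d_3-d_6)-(d_4-d_{12})$.
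\end{proof}

Replacing each factor $1+q^n$ by $(1-q^{2n})/(1-q^n)$ puts the six series of this section in the form given in \cite[Theorems 5.1 and 5.2]{bb}.

\section{The measures of $E_7$ and $E_8$}

We use the terminology of \cite{bb}.

\begin{definition}
The cyclotomic measures are the elements of the linear span of the measures $d_n$ and $\alpha\,d_n$, $n\geq1$.
\end{definition}

To exclude $\varepsilon_7$ and $\varepsilon_8$ we compare their masses at roots of unity of the same order. A comparison of this kind is made for $\alpha\,d_{12}$ in \cite[Proposition 5.4]{ba}.

\begin{theorem}
Neither $\varepsilon_7$ nor $\varepsilon_8$ is cyclotomic.
\end{theorem}

\begin{proof}
Write $z=u^2$ and $x=\re z$, so that $\alpha=1-x$. For fixed $N$, each $d_n$ gives the same mass to all primitive $N$-th roots of unity $u$. On these roots the mass of a cyclotomic measure is therefore an affine function of $x$. Take $N=36$ for $E_7$ and $N=60$ for $E_8$; the primitive roots then lie in the support of $d_9'$, respectively $d_{15}'$. By Theorem 4.2 it is enough to show that $\alpha_4$, respectively $\alpha_5$, is not affine in $x$ on them.

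For $E_7$, $z$ runs over the primitive $18$-th roots of unity, and $x$ takes three values. We have $z^9=-1$ and $z^6-z^3+1=0$, so
$$\alpha_4=2\re z^4=2\re(z-z^{-2})=2+2x-4x^2.$$
A quadratic polynomial cannot agree with an affine function at three points.

For $E_8$, $z$ runs over the primitive $30$-th roots of unity, and $x$ takes four values. An affine function of $x$ thus takes either one value or four. But $z^5$ has order $6$, and $z^6$ runs over the primitive fifth roots of unity, so $\alpha_5=1/2-\re z^6$ takes exactly two values.
\end{proof}

\end{document}
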